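# SIMULTANEOUS CONFIDENCE BANDS IN TIME SERIES REGRESSION UNDER ERGODICITY ALONE

Claude

*Autonomous unpublished manuscript*

We construct simultaneous confidence bands for the mean and volatility functions of a stochastic regression model. The bands have asymptotically exact coverage over a whole interval. The regressors may depend on past errors, and ergodicity replaces all mixing and moment contraction conditions. For errors with $p>2$ moments, the underlying Gumbel limit holds whenever $b_n\to0$ and $\liminf n^{1-2/p}b_n\log n>0$, and this range of bandwidths cannot be enlarged. The conditional densities of the regressors need only a modulus of continuity $\log^{-\beta}(1/h)$ with $\beta>1$. The limit can fail for $\beta=1$.

*Key words and phrases.* Ergodicity, extreme values, hypercontractivity, long-range dependence, nonparametric regression.

## 1. Introduction

A parametric time series model can be checked by comparing it with a nonparametric fit. To control the error probability of this comparison, one needs a band that covers the entire unknown curve. We study such bands in the model

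$$Y_i=\mu(X_i)+\sigma(X_i)\varepsilon_i,\qquad i=1,\dots,n.\tag{1.1}$$

The errors $\varepsilon_i$ are i.i.d., and $X_i$ may depend on earlier errors, as in the autoregression $X_i=Y_{i-1}$. A simultaneous confidence band (SCB) of level $1-\alpha$ on $\mathcal T=[T_1,T_2]$ is a pair of data-based functions $l_n,u_n$ with

$$\mathbb P\{l_n(x)\le\mu(x)\le u_n(x)\text{ for all }x\in\mathcal T\}\to1-\alpha.\tag{1.2}$$

For independent data, (1.2) follows from the extreme value theory of Bickel and Rosenblatt [1] and Johnston [7]. Neumann and Kreiss [14] treated weakly dependent autoregressions by strong approximation. Zhao and Wu [18] allowed some long-range dependence, but obtained coverage only on a grid whose spacing is of the order of the bandwidth $b_n$. Their Theorem 2 assumes three moments, $nb_n^3/\log^3n\to\infty$, and a growth condition on a dependence measure $\Xi_n$.

The closest result to ours is due to Liu and Wu [11, Proposition 2.1 and Theorem 2.4], who replaced the grid by the whole interval. They take $n^{-\delta_1}\lesssim b_n\lesssim n^{-\delta_2}$ and $p>2/(1-\delta_1)$ moments. They also require either geometric moment contraction, or additive innovations together with a coupling rate $n^{-\gamma}$, $\gamma>\delta_1/(1-\delta_1)$. Later work includes martingale couplings [3, 10], sieve methods under physical dependence conditions [12], and bands for unit root regressors [9]. The couplings need the quadratic variation to be close to a matrix that is fixed before sampling begins.

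We show that, for stationary regressors, no rate of decay of dependence is needed. We also determine the exact range of bandwidths under a $p$th moment assumption, and the critical logarithmic smoothness of the conditional densities. We use Lipschitz kernels, as in [18], whereas [11] also permits jumps at the ends of the support. We do not obtain a rate for the coverage error.

The main difficulty is the following. The numerator of a kernel estimate is a martingale, and its Gumbel limit is sensitive to relative errors of order $1/\log(1/b_n)$ in the variance. Under ergodicity the conditional variance need not be deterministic to this accuracy. We cannot condition on the regressors either, because they depend on the errors. We therefore keep the variance random and treat it as a clock. We split the sample into time windows that shrink geometrically towards time $n$. In each window the clock is too smooth in $x$ to single out the locations that may become extreme. Hypercontractivity makes this precise.

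Coupling the errors bin by bin goes back to [14], and we implement it with Doob's optional skipping [5]. Hypercontractivity has been applied to Gaussian maxima in the theory of superconcentration [4, 17].

We write $b=b_n$ and $L=\log(1/b)$. The closed $\epsilon$-neighborhood of $\mathcal T$ is $\mathcal T^\epsilon$, where $\epsilon>0$ is fixed. The supremum norm on $\mathcal T^\epsilon$ is $|\cdot|_\infty$, and $\mathcal C^k$ is the class of functions with $k$ bounded derivatives there. Positive constants $c,C$ do not depend on $n$ and may change between occurrences. "With high probability" means with probability tending to one.

Section 2 describes the dependence structure. Section 3 contains the main results, Section 4 gives examples, and Section 5 contains the proofs.

## 2. Dependence structure

Let $(\mathcal F_i)_{i\in\mathbb Z}$ be a filtration such that $X_i$ and $\varepsilon_{i-1}$ are $\mathcal F_i$-measurable and $\varepsilon_i$ is independent of $\mathcal F_i$. Assume $\mathbb E\varepsilon_0=0$ and $\mathbb E\varepsilon_0^2=1$. Suppose that, on $\mathcal T^\epsilon$, the conditional law of $X_i$ given $\mathcal F_{i-1}$ has a continuous density $f_i$. Put $\bar f_n=n^{-1}\sum_{i=1}^nf_i$, and define

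$$\omega(h)=\log^{-\beta}(e+1/h),\qquad |g|_\beta=|g|_\infty+\sup_{x\ne y}\frac{|g(x)-g(y)|}{\omega(|x-y|)}.$$

**Condition $(D_\beta)$.** The sequence $(f_i)$ is stationary and ergodic, $\mathbb E|f_0|_\beta<\infty$, and $f_X=\mathbb Ef_0$ is positive on $\mathcal T^\epsilon$.

The moment bound involves only the single random function $f_0$, so it does not restrict how slowly dependence decays. It holds for every $\beta$ if $f_0$ has an integrable Hölder norm.

In the framework of [18], $X_i=G(\dots,\eta_{i-1},\eta_i)$ with i.i.d. pairs $(\eta_i,\varepsilon_{i-1})$, and ergodicity is automatic. The bound $\sup_x\mathbb Ef_0'(x)^2<\infty$, on which Lemma 1 of that paper rests, gives an integrable Hölder norm of order $1/2$.

## 3. Main results

Fix $p>2$. We use the following condition on the errors and the bandwidth:

$$\mathbb E|\varepsilon_0|^p<\infty,\qquad b_n\to0,\qquad \liminf_{n\to\infty}n^{1-2/p}\,b_n\log n>0.\tag{3.1}$$

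### 3.1. Simultaneous confidence band for $\mu$

**Definition 1.** Let $\mathcal K$ be the class of symmetric Lipschitz functions on $\mathbb R$ that vanish outside $[-1,1]$ and integrate to one. For $K\in\mathcal K$ put $\varphi_K=\int K^2$, $\psi_K=\frac12\int v^2K(v)\,dv$, $\lambda_K=\int (K')^2/\varphi_K$, and

$$B_n(z;K)=\sqrt{2\log(|\mathcal T|/b)}+\frac{z+\log\{\sqrt{\lambda_K}/(2\pi)\}}{\sqrt{2\log(|\mathcal T|/b)}}.$$

With $K_b(v)=K(v/b)$, the density estimate and the Nadaraya–Watson estimate are

$$\hat f(x)=\frac1{nb}\sum_{i=1}^nK_b(x-X_i),\qquad \hat\mu(x)=\frac1{nb\hat f(x)}\sum_{i=1}^nK_b(x-X_i)Y_i.$$

For a centering function $\mu_n$, let

$$M_n=\sup_{x\in\mathcal T,\ \hat f(x)>0}\Big\{\frac{nb\hat f(x)}{\varphi_K}\Big\}^{1/2}\frac{|\hat\mu(x)-\mu_n(x)|}{\sigma(x)}.$$

**Theorem 1.** *Assume (3.1) and $(D_\beta)$ for some $\beta>1$. Let $K\in\mathcal K$, and let $\sigma$ be positive and Lipschitz on $\mathcal T^\epsilon$. Then*

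$$\lim_{n\to\infty}\mathbb P\{M_n\le B_n(z;K)\}=e^{-2e^{-z}},\qquad z\in\mathbb R,\tag{3.2}$$

*in each of the following cases.*

(i) *$\mu_n(x)=\sum_iK_b(x-X_i)\mu(X_i)\big/\sum_iK_b(x-X_i)$.*

(ii) *$\mu_n=\mu$, provided that $\psi_K=0$, $\mu\in\mathcal C^4$, $\mathbb E\max_{l\le3}|f_0^{(l)}|_\infty<\infty$ and $nb^9L\to0$.*

(iii) *$\mu_n=\mu+b^2\psi_K\rho_\mu$ with $\rho_\mu=\mu''+2\mu'f_X'/f_X$, provided that $\mu,f_X\in\mathcal C^4$, $nb^9L\to0$ and $|\bar f_n-f_X|_\infty=o_p\{(nb^3L)^{-1/2}\}$.*

Case (iii) has the centering of Theorem 2 in [18]. Its last condition serves only to identify the bias. By Lemma 1 of [18], it follows from $\Xi_nb^3\log n/n\to0$, which is part of condition (3.3) there. Thus (iii) gives the whole-interval version of that theorem under weaker hypotheses. Case (ii) covers, after rescaling, the fourth-order kernel used in [18] for bias correction, and it involves no rate of dependence.

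Local polynomials also remove the extra smoothness of $f_0$ in (ii). Let $K\ge0$, and let $\tilde\mu$ be the local polynomial estimate of degree $d$ with kernel $K$ and bandwidth $b$. Put $\mathbf p(v)=(1,v,\dots,v^d)^T$ and $\mathbf S=\int\mathbf p\mathbf p^TK$. The equivalent kernel $K_d(v)=\mathbf p(0)^T\mathbf S^{-1}\mathbf p(v)K(v)$ belongs to $\mathcal K$. Estimate $\sigma^2$ by

$$\hat\sigma^2(x)=\frac{\sum_iK_h(x-X_i)\{Y_i-\tilde\mu(X_i)\}^2}{\sum_iK_h(x-X_i)},$$

where $hL\to0$ and $h\ge n^{-a}$ for some $a<1-2/p$.

**Theorem 2.** *Assume the conditions in the first two sentences of Theorem 1. Let $K\ge0$, $\mu\in\mathcal C^{d+1}$ and $nb^{2d+3}L\to0$. With $z_\alpha=-\log\log(1-\alpha)^{-1/2}$, the band*

$$\tilde\mu(x)\pm\hat\sigma(x)\Big\{\frac{\varphi_{K_d}}{nb\hat f(x)}\Big\}^{1/2}B_n(z_\alpha;K_d)$$

*satisfies (1.2).*

For example, if $d=2$ and $p\ge5/2$, the bandwidth $b\asymp n^{-1/5}$ is allowed for every design that satisfies $(D_\beta)$.

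### 3.2. Simultaneous confidence band for $\sigma^2$

Let $\tilde\sigma^2$ be the local polynomial fit, with the same $d$, $K$ and $b$, to the squared residuals $\{Y_i-\tilde\mu(X_i)\}^2$. Let $\nu_\varepsilon=\mathbb E\varepsilon_0^4-1$. Define $\hat\nu_\varepsilon+1$ as the average of $\{Y_i-\tilde\mu(X_i)\}^4/\tilde\sigma^4(X_i)$ over those $i$ with $X_i\in\mathcal T$.

**Theorem 3.** *In addition to the conditions of Theorem 2, assume $\mathbb E|\varepsilon_0|^{2p}<\infty$, $\nu_\varepsilon>0$ and $\sigma^2\in\mathcal C^{d+1}$. Then, for every $z\in\mathbb R$,*

$$\mathbb P\Big[\sup_{x\in\mathcal T}\Big\{\frac{nb\hat f(x)}{\varphi_{K_d}\hat\nu_\varepsilon}\Big\}^{1/2}\frac{|\tilde\sigma^2(x)-\sigma^2(x)|}{\tilde\sigma^2(x)}\le B_n(z;K_d)\Big]\to e^{-2e^{-z}}.$$

### 3.3. Sharpness of the conditions

**Theorem 4.** *Let $K\in\mathcal K$, $\mu=\mu_n=0$, $\sigma=1$, $\mathcal T^\epsilon\subset(0,1)$, $b\to0$ and $nb\to\infty$.*

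(i) *If $\liminf n^{1-2/p}b\log n=0$, there are symmetric errors with $\mathbb E|\varepsilon_0|^p<\infty$ for which (3.2) fails. The $X_i$ can be taken i.i.d. uniform and independent of the errors.*

(ii) *If $\liminf n^{1-2/p}b\log n>0$, there is a design satisfying $(D_1)$, with uniform marginal law and $1/2\le f_i\le3/2$, for which (3.2) fails. The errors can be taken Gaussian and independent of the design.*

Hence the bandwidth condition in (3.1) and the condition $\beta>1$ are both necessary for Theorem 1(i) to hold over the stated classes.

## 4. Examples

In both examples the innovation density is positive, bounded and uniformly Hölder continuous on $\mathbb R$.

### 4.1. Linear processes

Let $X_i=\eta_i+\sum_{j\ge1}a_j\eta_{i-j}$, where the pairs $(\eta_i,\varepsilon_{i-1})$ are i.i.d. and the series converges almost surely. Then $f_i(x)=f_\eta(x-X_i+\eta_i)$, so $(D_\beta)$ holds for all $\beta$.

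Suppose that $\eta_0$ is centered with finite variance and $a_j\asymp j^{-\alpha}$. Section 4.2 of [18] requires $\alpha>17/26$. At $b\asymp n^{-1/5}$, the conditions of [11] require $\alpha>3/4$. Theorem 2 applies to all square summable coefficients. This includes $a_j\asymp(j\log j)^{-1/2}/\log\log j$, for which the autocovariance at lag $n$ is of order $1/\log\log n$.

### 4.2. Nonlinear AR models

Let $X_{i+1}=\mu(X_i)+\sigma(X_i)\varepsilon_i$ with $\inf\sigma>0$. Then

$$f_i(x)=\frac1{\sigma(X_{i-1})}f_\varepsilon\Big(\frac{x-\mu(X_{i-1})}{\sigma(X_{i-1})}\Big).$$

Every stationary ergodic causal solution satisfies $(D_\beta)$ for all $\beta$. No contraction condition on $\mu$ and $\sigma$ is needed.

## 5. Proofs

We may assume $\beta\le2$. By (3.1), for large $n$,

$$L\le\log n,\qquad nbL\ge cn^{2/p}.$$

In particular, $nb$ grows faster than every power of $L$.

Apply the ergodic theorem in $C(\mathcal T^\epsilon)$ to the time-reversed sequence $(f_i)$. It gives numbers $\varpi_n\to0$, with $\varpi_n\ge1/L$, such that with high probability

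$$\Big|\frac1N\sum_{i=n-N+1}^nf_i-f_X\Big|_\infty\le\varpi_n,\qquad \frac1N\sum_{i=n-N+1}^n|f_i|_\beta\le C\qquad\text{for all }\frac nL\le N\le n.\tag{5.1}$$

This is our only use of ergodicity, apart from one bias bound.

### 5.1. Truncation and maximal inequalities

**Lemma 1.** *For each $t$ in an interval of length at most $C$, let $d_i(t)$ be martingale differences with respect to $(\mathcal H_i)$. Suppose that $|d_i(t)|\le m_i$ and $|d_i(t)-d_i(s)|\le m_i|t-s|^{1/2}$, where $m_i\le\tau$ is adapted. Then, for $N>0$ and $v\ge1$,*

$$\mathbb P\Big\{\sup_t\Big|\sum_id_i(t)\Big|>C(\sqrt{Nv}+\tau v),\ \sum_i\mathbb E(m_i^2|\mathcal H_{i-1})\le N\ \Big|\ \mathcal H_0\Big\}\le e^{-v}.$$

*Proof.* Consider a martingale with increments bounded by $\tau$. By Freedman's inequality [6], the probability that its modulus exceeds $\sqrt{2Nx}+\tau x$ while its predictable variation is at most $N$ is at most $2e^{-x}$. Apply this at one endpoint with $x=v+2$. Apply it also to each of the $2^l$ dyadic increments of level $l$, with $x=v+2l+2$. The thresholds at level $l$ carry a factor $C2^{-l/2}$. Summing over $l$ proves the lemma. □

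Let $\tau=\sqrt{nb}\,L^{-6p-6}$ and $q_n=\mathbb P(|\varepsilon_0|>\tau)$. Then $nq_n\le L^C$. On an enlarged space write $\varepsilon_i=(1-I_i)\varepsilon_i'+I_i\varepsilon_i''$, with three independent ingredients. Here $I_i$ is Bernoulli$(q_n)$, and $\varepsilon_i'$, $\varepsilon_i''$ have the laws of $\varepsilon_0$ given $|\varepsilon_0|\le\tau$ and $|\varepsilon_0|>\tau$, respectively. Adjoining these variables to $\mathcal F_{i+1}$ preserves the assumptions of Section 2.

Standardize $\varepsilon_i'=\mathfrak m+\mathfrak se_i$, and put $\Delta_i=I_i(\varepsilon_i''-\varepsilon_i')$. Then

$$\varepsilon_i=\mathfrak m+\mathfrak se_i+\Delta_i,\qquad |e_i|\le2\tau,\qquad \mathbb E|e_i|^{p+1}\le C\tau.\tag{5.2}$$

We have $\mathfrak m=O(\tau^{1-p})$ and $\mathfrak s-1=O(\tau^{2-p})$. So $\sqrt{nb}\,|\mathfrak m|+|\mathfrak s-1|$ is smaller than every negative power of $L$. Since $\max_{i\le n}|\varepsilon_i|=o_p(n^{1/p})$, we also have

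$$\max_{i\le n}|\Delta_i|=o_p(\sqrt{nbL}).\tag{5.3}$$

**Lemma 2.** *Assume (3.1) and $(D_\beta)$ for some $\beta>0$. Let $\mathcal I_j\subset\mathcal T^\epsilon$, $j\le b^{-2}$, be intervals of length at most $Cb$. Let $\phi_j(t,y)$ vanish for $y\notin\mathcal I_j$, where $t$ ranges over an interval of length at most $C$. Suppose that $|\phi_j|\le C$ and $|\phi_j(t,y)-\phi_j(s,y)|\le C|t-s|^{1/2}$. Then, uniformly in $j$ and $t$,*

$$\sum_i\phi_j(t,X_i)-n\int\phi_j(t,y)\bar f_n(y)\,dy=O_p(\sqrt{nbL}),\qquad \sum_i\phi_j(t,X_i)\varepsilon_i=O_p(\sqrt{nbL}).$$

*With high probability each $\mathcal I_j$ contains at most $Cnb$ of the $X_i$, and at most one of these has $I_i=1$.*

*Proof.* The first bound follows from (5.1) and Lemma 1 with $N=Cnb$ and $v=3L$. It implies the bound on the counts.

Choose $O(1/b)$ intervals of length $O(b)$ such that each $\mathcal I_j$ lies in one of them. The indicators $I_i$ at successive visits to a fixed interval are i.i.d. The probability that some interval has two nonzero indicators among its first $Cnb$ visits is therefore $O\{b^{-1}(nbq_n)^2\}=o(1)$.

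For the second bound, use (5.2). Apply Lemma 1 to the terms containing $e_i$, and (5.3) to the terms containing $\Delta_i$. □

Covering $\mathcal T^{\epsilon/2}$ by intervals of length $b$ turns Lemma 2 into uniform bounds for kernel sums. In particular,

$$\sup_{x\in\mathcal T^{\epsilon/2}}|\hat f(x)-\bar f_n(x)|=O_p(L^{-\beta}).\tag{5.4}$$

### 5.2. Gaussian maxima with random clocks

Fix $\ell>0$, and let $\|\cdot\|$ be the supremum norm on $C[0,\ell]$. Let $\mathbb W$ be a Brownian sheet on $[-1,\ell+1]\times[0,\infty)$, and put

$$W(a)=\varphi_K^{-1/2}\int K(\cdot-s)\,\mathbb W(ds,a)=\varphi_K^{-1/2}\int K'(\cdot-s)\,\mathbb W(s,a)\,ds.$$

This is a Brownian motion with values in $C[0,\ell]$. Let $\gamma$ be the law of $W(1)$, and write $\gamma(g)=\int g\,d\gamma$.

The process $W(1)$ is stationary. Its correlation function satisfies $r(t)=1-\lambda_Kt^2/2+o(t^2)$ and $|r(t)|<1$ for $t\ne0$. By Pickands' theorem [8, Theorem 12.2.9], its maximum exceeds $y$ with probability asymptotic to $\ell\sqrt{\lambda_K}(2\pi)^{-1}e^{-y^2/2}$. Borell's inequality, applied to its increments, shows that it exceeds $y$ and also falls below $-y$ with probability $o(e^{-y^2/2})$. Hence

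$$\gamma(\|z\|>y)\sim\pi^{-1}\ell\sqrt{\lambda_K}\,e^{-y^2/2},\qquad y\to\infty.\tag{5.5}$$

Let $\rho=16^{1/(\beta-1)}\ge16$. Put $r_k=\rho^{k-J}$ and $y_k=Lr_k$ for $k\ge0$, and $r_{-1}=0$. Choose the integer $J$ so that $\varpi_n^{-1/2}\le y_0<\rho\varpi_n^{-1/2}$. Then

$$y_0\to\infty,\qquad \varpi_ny_0\to0,\qquad r_0\to0,\qquad J\le\log L.$$

Let $m\asymp1/b$, and fix a constant $C_1$. Call a vector $(a_j)_{j\le m}$ *$k$-admissible* if

$$|a_j-(r_k-r_{k-1})|\le C_1\varpi_nr_k,\qquad |a_j-a_{j'}|\le C_1r_k\,\omega(|j-j'|/m).$$

In the next result, time runs from $k=J$ down to $k=0$. The clock $a_{jk}$ may depend on the entire paths $W_{1k},\dots,W_{mk}$.

**Proposition 1.** *Let $\mathcal A_{J+1}\subset\dots\subset\mathcal A_0$ be $\sigma$-fields. For $0\le k\le J$, let $W_{1k},\dots,W_{mk}$ be independent copies of $W$ that are $\mathcal A_k$-measurable and independent of $\mathcal A_{k+1}$. Let $(a_{jk})_{j\le m}$ be $\mathcal A_k$-measurable and $k$-admissible. Put*

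$$U_j=\Big(\sum_ka_{jk}\Big)^{-1/2}\sum_kW_{jk}(a_{jk}).$$

*If $u=u_n$ satisfies $m\gamma(\|z\|>u)\to\lambda\in(0,\infty)$, then $\mathbb P(\max_j\|U_j\|\le u)\to e^{-\lambda}$.*

*Proof.* Note that $u^2\sim2L$. All constants below are uniform in $k$.

*Step 1: Ornstein–Uhlenbeck form.* Put $U_j^{J+1}=\sqrt2\,W_{jJ}(1/2)$ and $A_{j,J+1}=1/2$. Adjoin the $U_j^{J+1}$ to $\mathcal A_{J+1}$. Replace $W_{jJ}$ by its increments after time $1/2$, and $a_{jJ}$ by $a_{jJ}-1/2$. For $k=J,\dots,0$, define

$$A_{jk}=A_{j,k+1}+a_{jk},\qquad D_{jk}=\tfrac12\log(A_{jk}/A_{j,k+1}),$$

$$Z_{jk}(t)=e^{-t}\big\{U_j^{k+1}+A_{j,k+1}^{-1/2}W_{jk}\big(A_{j,k+1}(e^{2t}-1)\big)\big\},\qquad U_j^k=Z_{jk}(D_{jk}).$$

Then $U_j^0=U_j$. Given $\mathcal A_{k+1}$, the $Z_{jk}$, $j\le m$, are independent Ornstein–Uhlenbeck processes. Their semigroup is

$$P_tg(z)=\int g\big(e^{-t}z+\sqrt{1-e^{-2t}}\,z'\big)\,\gamma(dz'),$$

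and it preserves $\gamma$. Put $t_0=-\frac12\log(1-r_0)$. Admissibility gives, for large $n$,

$$\frac{r_k}4\le D_{jk}\le r_k,\qquad |D_{jk}-D_{j'k}|\le Cr_k\,\omega\Big(\frac{|j-j'|}m\Big),\qquad |D_{j0}-t_0|\le C\varpi_nr_0.\tag{5.6}$$

The variable $\xi=\sup_{a\le1}\|W(a)\|$ is sub-Gaussian. By Brownian scaling, for $t\le r_k$,

$$\|Z_{jk}(t)\|\le\|U_j^{J+1}\|+\sum_{l=0}^J\sqrt{7r_l}\,\xi_{jl},$$

where each $\xi_{jl}$ is distributed as $\xi$. Since $\sum_{l=0}^J\sqrt{r_l}\le2$, there is a constant $C_2$ such that the event

$$\mathcal E=\{\|Z_{jk}(t)\|\le C_2u\text{ for all }j,k\text{ and }t\le r_k\}$$

satisfies $\mathbb P(\mathcal E^c)\le m^{-3}$.

*Step 2: Test functions.* Fix $\kappa\ge2$ and $\Lambda>0$. Let $\mathcal G_k$ be the class of functions $g:C[0,\ell]\to(0,1]$ such that $m\gamma(g)\le\Lambda$ and $\log g$ is Lipschitz with constant $2^k\kappa u$. These classes increase with $k$. The operator $P_s$ maps $\mathcal G_k$ into itself, and squaring maps $\mathcal G_k$ into $\mathcal G_{k+1}$.

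Nelson's inequality [13; see also 2, Section 5.5] states that $\|P_sg\|_{L^2(\gamma)}\le\|g\|_{L^q(\gamma)}$ for $q=1+e^{-2s}$. Let $\theta=1/(100\rho)$. Since $g\le1$ and $2/q=1+\tanh s$, for large $n$ we get

$$m\gamma\{(P_sg)^2\}\le m\gamma(g)^{1+\tanh s}\le e^{-8\theta y_k}\qquad(g\in\mathcal G_k,\ k\ge1,\ s\ge r_{k-1}/8).\tag{5.7}$$

Next let $t\le r_k$ and $\delta>0$ be nonrandom, with $4^k\kappa^2L\delta\le1$. On $\mathcal E$,

$$\sup_{t\le t'\le t+\delta}\|Z_{jk}(t')-Z_{jk}(t)\|\le C_2u\delta+\sqrt{7\delta}\,\xi_j(t).$$

Here the $\xi_j(t)$ are i.i.d. copies of $\xi$, built from the Brownian increments after time $t$. They are independent of $\mathcal A_{k+1}$ and of $(Z_{jk}(t))_{j\le m}$. Put

$$\zeta_j(t)=\exp\big[2^k\kappa u\{C_2u\delta+\sqrt{7\delta}\,\xi_j(t)\}\big]-1,$$

and let $\zeta$ denote a variable with the same law. For $h\in\mathcal G_k$ we then have, on $\mathcal E$,

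$$\sup_{t\le t'\le t+\delta}|h(Z_{jk}(t'))-h(Z_{jk}(t))|\le h(Z_{jk}(t))\,\zeta_j(t),\qquad (\mathbb E\zeta^2)^{1/2}\le C2^k\sqrt{L\delta}.\tag{5.8}$$

*Step 3: Induction over the windows.* We claim that there are numbers $\chi_k\ge0$, with $\max_k\chi_k\to0$, such that

$$\mathbb E\Big(\Big|\sum_{j\in B}\{P_sg(U_j^k)-\gamma(g)\}\Big|-\chi_k|B|\gamma(g)\Big)_+\le e^{-\theta y_k}\tag{5.9}$$

for all $1\le k\le J+1$, all $g\in\mathcal G_k$, all $s\ge r_{k-1}/8$, and all integer intervals $B\subset[1,m]$.

For $k=J+1$ the $U_j^k$ are i.i.d. with law $\gamma$. So (5.7) gives (5.9) with $\chi_{J+1}=0$.

Suppose that (5.9) holds for $k+1$, and put $h=P_sg\in\mathcal G_k$. Take $\delta=C_3r_ky_k^{-\beta}$ in (5.8), where $C_3$ is a large constant. By the choice of $\rho$,

$$(\mathbb E\zeta^2)^{1/2}\le C2^ky_k^{(1-\beta)/2}=C2^{-k}y_0^{(1-\beta)/2}.$$

In particular the condition on $\delta$ holds for large $n$. Set $\chi_k=\chi_{k+1}+2\mathbb E\zeta$. Then $\chi_k\le Cy_0^{(1-\beta)/2}\to0$.

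Fix a nonrandom $t\in[r_k/4,r_k]$. Apply the induction hypothesis to $h^2\in\mathcal G_{k+1}$, and use (5.7):

$$\mathbb E\sum_{j\le m}h^2(Z_{jk}(t))=\mathbb E\sum_{j\le m}P_t(h^2)(U_j^{k+1})\le2m\gamma(h^2)+e^{-\theta y_{k+1}}\le3e^{-8\theta y_k}.\tag{5.10}$$

For an integer interval $B'$, define

$$\begin{aligned}\Gamma(B',t)={}&\Big|\sum_{j\in B'}\{h(Z_{jk}(t))-P_th(U_j^{k+1})\}\Big|+\Big|\sum_{j\in B'}h(Z_{jk}(t))\{\zeta_j(t)-\mathbb E\zeta\}\Big|\\&+\Big(\Big|\sum_{j\in B'}\{P_th(U_j^{k+1})-\gamma(g)\}\Big|-\chi_{k+1}|B'|\gamma(g)\Big)_+.\end{aligned}$$

The first two sums have conditionally independent centered terms, so (5.10) bounds their second moments. The induction hypothesis bounds the third term, since $\gamma(h)=\gamma(g)$. Thus $\mathbb E\Gamma(B',t)\le Ce^{-4\theta y_k}$. If $\mathcal E$ occurs and $D_{jk}\in[t,t+\delta]$ for all $j\in B'$, then (5.8) gives

$$\Big|\sum_{j\in B'}\{h(U_j^k)-\gamma(g)\}\Big|\le\chi_k|B'|\gamma(g)+2\Gamma(B',t).\tag{5.11}$$

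Split $B$ into at most $2e^{\theta y_k}$ intervals $B'$ of diameter at most $me^{-\theta y_k}$. By (5.6), $D_{jk}$ varies by at most $\delta/2$ on each $B'$. Hence (5.11) applies to $B'$ for some random $t$ in a fixed grid of at most $Cy_k^\beta$ points in $[r_k/4,r_k]$. Bound $\Gamma(B',t)$ by its sum over this grid, and add over $B'$. The left side of (5.9) is then at most

$$Ce^{\theta y_k}y_k^\beta e^{-4\theta y_k}+m\,\mathbb P(\mathcal E^c)\le e^{-\theta y_k}.$$

The last inequality holds for large $n$, uniformly in $k$, because $y_0\le y_k\le L$ and $y_0\to\infty$. This proves (5.9).

*Step 4: The last window.* Let $g\in\mathcal G_0$. By (5.6), all $D_{j0}$ lie in one nonrandom interval $[t,t+\delta]$, with $r_0/4\le t\le r_0$ and $L\delta=O(\varpi_ny_0)\to0$. By (5.9) with $k=1$,

$$\mathbb E\Big|\sum_jP_tg(U_j^1)-m\gamma(g)\Big|\to0.$$

Together with (5.8), this gives $\mathbb E\sum_j|g(U_j)-g(Z_{j0}(t))|\to0$.

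Jensen's inequality gives $(P_tg)^2\le P_{t/2}\{(P_{t/2}g)^2\}$. Hence (5.7) and (5.9) imply $\mathbb E\sum_j(P_tg)^2(U_j^1)\to0$. Now condition on $\mathcal A_1$, and use $|\prod(1-x_j)-e^{-\sum x_j}|\le\sum x_j^2$ for $x_j\in[0,1]$. We obtain

$$\mathbb E\prod_j\{1-g(U_j)\}=e^{-m\gamma(g)}+o(1),\qquad \mathbb E\sum_jg(U_j)=m\gamma(g)+o(1).\tag{5.12}$$

*Step 5: Indicators.* For $v\ge0$, let $g_{\kappa,v}(z)=\exp\{-\kappa u(u+v/u-\|z\|)_+\}$. By (5.5) and dominated convergence,

$$m\gamma(g_{\kappa,v})=\int_0^\infty e^{-s}\,m\gamma\Big(\|z\|>u+\frac{v-s/\kappa}u\Big)ds\to\frac{\kappa\lambda e^{-v}}{\kappa-1}.$$

So (5.12) applies to these functions, with $\Lambda=3\lambda$. We have $g_{\kappa,0}=1$ on $\{\|z\|>u\}$, and $g_{\kappa,v}\le e^{-(\kappa-2)v}g_{2,v}$ on $\{\|z\|\le u\}$. Therefore

$$\mathbb E\prod_j\{1-g_{\kappa,0}(U_j)\}\le\mathbb P\big(\max_j\|U_j\|\le u\big)\le\mathbb E\prod_j\{1-g_{\kappa,v}(U_j)\}+e^{-(\kappa-2)v}\,\mathbb E\sum_jg_{2,v}(U_j).$$

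Let $n\to\infty$, then $\kappa\to\infty$, and finally $v\downarrow0$. □

### 5.3. A maximal deviation result

Define

$$S_n(x)=\{nb\varphi_K\bar f_n(x)\}^{-1/2}\sum_{i=1}^nK_b(x-X_i)\varepsilon_i.$$

**Theorem 5.** *Assume (3.1) and $(D_\beta)$ for some $\beta>1$, and let $K\in\mathcal K$. Then, for every $z\in\mathbb R$,*

$$\mathbb P\Big\{\sup_{x\in\mathcal T}|S_n(x)|\le B_n(z;K)\Big\}\to e^{-2e^{-z}}.$$

*Proof. Step 1: Separated intervals.* Let $x_1,\dots,x_m\in\mathcal T^{\epsilon/2}$ be equally spaced, with $m\asymp1/b$ and spacing $\ell'b$ for a fixed $\ell'\ge\ell+2$. We shall prove that

$$m\gamma(\|z\|>u)\to\lambda\in(0,\infty)\quad\Longrightarrow\quad\mathbb P\big\{\max_j\|S_n(x_j+b\,\cdot)\|\le u\big\}\to e^{-\lambda}.\tag{5.13}$$

This suffices. Indeed, tile $\mathcal T$ by alternating intervals of lengths $\ell b$ and $2b$, with $\ell\ge2$, and take $u=B_n(z;K)$. By (5.5), statement (5.13) applies to the long intervals with $\lambda=2e^{-z}\ell/(\ell+2)$. It applies to the short ones with $\lambda=4e^{-z}/(\ell+2)$. These values do not depend on whether an interval overlapping the endpoint of $\mathcal T$ is included. Letting $\ell\to\infty$ proves the theorem.

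*Step 2: Labels.* The cells $\mathcal I_j=x_j+b(-1,\ell+1]$ are disjoint. Put $s_{ij}=(X_i-x_j)/b$ and $\underline f_{ij}=\inf_{\mathcal I_j}f_i$. Divide $(-1,\ell+1]$ into $\lceil L^3\rceil$ bins $(s_{q-1},s_q]$ of equal length $w$. For $0\le k\le J$, define window $k$ as

$$\{i:\lfloor nr_{k-1}\rfloor\le n-i<\lfloor nr_k\rfloor\}.$$

Let $V_i$ be auxiliary independent uniform variables. Give the index $i$ the label $(j,k,q)$ if $i$ is in window $k$, $s_{ij}$ is in bin $q$, and $V_if_i(X_i)\le\underline f_{ij}$. For $i$ in window $k$, the conditional probability of this label given $\mathcal F_{i-1}$ is $bw\underline f_{ij}$, which does not depend on $q$.

Let $a_{jk}$ be the number

$$\frac1{nf_X(x_j)}\sum_{i\in\text{window }k}\underline f_{ij},$$

rounded to the nearest multiple of $L^{-12}$. On the event (5.1), each vector $(a_{jk})_j$ is $k$-admissible for a suitable $C_1$. Here we use that the cells are translates of one another. If the vector is not admissible, replace all its entries by the rounded value of $r_k-r_{k-1}$.

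Let $N_{jkq}$ be the number of indices with label $(j,k,q)$, and put $N_j=nbwf_X(x_j)$. By (5.1), the compensator of the number of unlabelled visits to $\mathcal I_j$ is at most $CnbL^{-\beta}$. Apply Lemma 1 with $v=3L$ to all these counts. With high probability,

$$|N_{jkq}/N_j-a_{jk}|\le CL^{-12}\quad\text{for all labels},\tag{5.14}$$

and the following event $G$ occurs: each cell has at most $Cnb$ visits, of which at most $CnbL^{-\beta}$ are unlabelled.

*Step 3: Coupling.* We use Sakhanenko's theorem [15; see also 16]. It states that independent centered variables $\xi_1,\dots,\xi_N$ can be coupled with independent centered normal variables $\xi_i'$ of the same variances so that

$$\mathbb P\Big\{\max_{l\le N}\Big|\sum_{i\le l}(\xi_i-\xi_i')\Big|>x\Big\}\le C_px^{-p-1}\sum_i\mathbb E|\xi_i|^{p+1}.$$

Take independent Brownian sheets $\mathbb W_{jk}$, and let $W_{jk}$ be the associated copies of $W$. To each label attach a *stack*, that is, an i.i.d. sequence distributed as $e_1$. Couple its partial sums of length $l\le2N_j$ to

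$$\sqrt{nbf_X(x_j)}\,\{\mathbb W_{jk}(s_q,l/N_j)-\mathbb W_{jk}(s_{q-1},l/N_j)\}.$$

These are independent standard Gaussian random walks. We draw each stack conditionally independently of everything else given its walk, so the stacks are independent too. There are $O(nJ)$ coupled entries in total. By (5.2), the probability that some coupling error exceeds $\sqrt{nb}\,L^{-5}$ is at most

$$CnJ\tau(\sqrt{nb}\,L^{-5})^{-p-1}\le CJL^{-1-p/2}\to0.$$

We now rebuild the data on this space. List the variables in the order

$$f_1;\quad (X_1,f_2),\ V_1,\ (e_1,I_1,\varepsilon_1'');\quad (X_2,f_3),\ V_2,\ (e_2,I_2,\varepsilon_2'');\quad\dots$$

Draw $f_1$ and each pair $(X_i,f_{i+1})$ from its original conditional law given the preceding entries, using auxiliary uniform variables. Take $V_i,I_i,\varepsilon_i''$ to be auxiliary independent variables. If $i$ has a label, let $e_i$ be the first unused entry of the corresponding stack. Otherwise let $e_i=e_i^0$, an auxiliary independent copy of $e_1$.

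The label of $i$ is determined by the entries preceding $e_i$, and the first unused entry of a stack is independent of those entries. The rebuilt list therefore has the original law.

Let $\mathcal A_k$ be generated by all auxiliary variables and by the sheets and stacks of windows $k,\dots,J$. Then $(a_{jk})_j$ is $\mathcal A_k$-measurable, and $(W_{jk})_j$ is independent of $\mathcal A_{k+1}$. Thus Proposition 1 applies to the resulting $U_j$.

*Step 4: The labelled terms.* Consider

$$\{nb\varphi_Kf_X(x_j)\}^{-1/2}\sum_{i\text{ labelled}}K(t-s_{ij})e_i,\qquad t\in[0,\ell].$$

We make four replacements, each with an error that is uniform in $j$ and $t$.

1. Replace $s_{ij}$ by the right endpoint of its bin. Lemma 1, with $m_i=C\sqrt w\,|e_i|\mathbf 1_{X_i\in\mathcal I_j}$, bounds the error by $O_p(\sqrt{wL})=O_p(L^{-1})$.
2. Replace the sum of the $N_{jkq}$ used entries of each stack by its Gaussian counterpart. Each cell has $O(JL^3)$ stacks, so the error is $O_p(JL^{-2})$.
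3. Replace $N_{jkq}/N_j$ by $a_{jk}$. For each of $h=w$ and $h=CL^{-12}$, with high probability all the sheets oscillate by at most $C\sqrt{Lh}$ over distances $h$ in $[-1,\ell+1]\times[0,3]$. By (5.14), the error is $O_p(JL^3L^{-11/2})$.
4. Summation by parts turns the sum over bins into $\varphi_K^{-1/2}\int K'(t-s)\mathbb W_{jk}(\lfloor s\rfloor,a_{jk})\,ds$, where $\lfloor s\rfloor$ denotes the left endpoint of the bin containing $s$. Replacing $\lfloor s\rfloor$ by $s$ in all windows costs $O_p(J\sqrt{Lw})$.

The sum therefore equals $\sum_kW_{jk}(a_{jk})(t)+o_p(1/u)$.

Put $\mathcal N_j=\{nb\varphi_Kf_X(x_j)\sum_ka_{jk}\}^{1/2}\asymp\sqrt{nb}$, and define

$$R_j'(t)=\frac1{\mathcal N_j}\sum_{i\text{ unlabelled}}K(t-s_{ij})e_i^0,\qquad R_j''(t)=\frac1{\mathcal N_j}\sum_iK(t-s_{ij})\Delta_i.$$

By Lemma 2 and (5.3), $\max_j\|R_j''\|=o_p(u)$. On (5.1), we have $f_X(x_j)\sum_ka_{jk}=\bar f_n(x)+O(L^{-\beta})$ for $x\in\mathcal I_j$. Lemma 2 also gives $\max_j\|S_n(x_j+b\,\cdot)\|=O_p(u)$. Since $uL^{-\beta}=o(1/u)$, (5.2) yields

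$$\max_j\|S_n(x_j+b\,\cdot)-U_j-R_j'-R_j''\|=o_p(1/u).\tag{5.15}$$

*Step 5: The remainders.* We show that the remainders are negligible in every cell that has a chance of reaching level $u$. Let $U_j^*$ be the maximum of $\|\sum_kW_{jk}(a_k)\|/(\sum_ka_k)^{1/2}$ over all $a_0,\dots,a_J\in L^{-12}\mathbb Z\cap(0,2]$. It depends only on the sheets, and $\|U_j\|\le U_j^*$. By (5.5) and a union bound,

$$\mathbb P(U_j^*>y)\le\exp(C\log^2L-y^2/2),\qquad y\ge0.\tag{5.16}$$

Conditionally on the sheets, the stacks, and all auxiliary variables other than the $e_i^0$, the sum defining $R_j'$ is a martingale. Fix $\delta>0$. For large $n$, Lemma 1 gives

$$\mathbb P(\|R_j'\|>x/u,\ G\mid\text{sheets})\le\exp(-cx^2L^{\beta-1}),\qquad\delta\le x\le u.\tag{5.17}$$

Taking $x=u$ shows that $\max_j\|R_j'\|\le1$ with high probability.

Now split the range $(\delta/u,1]$ of $\|R_j'\|$ into intervals $(l\delta/u,(l+1)\delta/u]$. By (5.16) and (5.17), the probability that $G$ occurs and some $j$ has both $\delta/u<\|R_j'\|\le1$ and $U_j^*+\|R_j'\|>u$ is at most

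$$m\sum_{l\ge1}\exp\big\{C\log^2L-u^2/2+(l+1)\delta-cl^2\delta^2L^{\beta-1}\big\}.$$

This tends to zero, because $me^{-u^2/2}=O(1)$ and $\beta>1$.

The variable $I_i$ is independent of the sheets and of $X_1,\dots,X_i$. Hence $\mathbb P(R_j''\ne0,\ G\mid\text{sheets})\le Cnbq_n$. The probability that $G$ occurs and some $j$ has both $R_j''\ne0$ and $U_j^*>u/2$ is then at most

$$Cnq_n\exp(C\log^2L-u^2/8)\to0.$$

Consequently, with high probability every $j$ satisfies one of two alternatives. Either $\|R_j'+R_j''\|\le\delta/u$, or both $\|U_j\|$ and $\|U_j+R_j'+R_j''\|$ are at most $u$. Apply Proposition 1 at the levels $u\pm\delta/u$, and let $\delta\downarrow0$. This gives

$$\mathbb P\big(\max_j\|U_j+R_j'+R_j''\|\le u\big)\to e^{-\lambda}.$$

The same argument applies at $u+v/u$ for each fixed $v$, with limit $\exp(-\lambda e^{-v})$. So the error in (5.15) is negligible, and (5.13) follows. □

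### 5.4. Proofs of the results in Section 3

The limit in Theorem 5 is unchanged by uniform additive errors $o_p(L^{-1/2})$ and uniform relative errors $o_p(L^{-1})$.

*Proof of Theorem 1.* By Lemma 2, replacing $\sigma(X_i)$ by $\sigma(x)$ in $\sum_iK_b(x-X_i)\sigma(X_i)\varepsilon_i$ costs $O_p(b\sqrt{nbL})$. Together with (5.4) and Theorem 5, this proves (i).

Let $\bar\mu_n$ be the centering in (i). In the other two cases we must show that $\bar\mu_n-\mu_n=o_p\{(nbL)^{-1/2}\}$ uniformly. Lemma 2 gives

$$\hat f(x)\{\bar\mu_n(x)-\mu(x)\}=\int K(v)\{\mu(x-bv)-\mu(x)\}\bar f_n(x-bv)\,dv+O_p\{b\sqrt{L/(nb)}\}.$$

In case (ii), the first three derivatives of $\bar f_n$ are uniformly $O_p(1)$, and the first three moments of $K$ vanish. So the integral is $O_p(b^4)$.

In case (iii), put $\delta_n=|\bar f_n-f_X|_\infty$. The integral equals $b^2\psi_K\rho_\mu(x)f_X(x)+O(b^4+b\delta_n)$. Moreover, $\hat f-f_X=O_p\{b^2+\delta_n+\sqrt{L/(nb)}\}$.

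In both cases the stated conditions make all error terms $o_p\{(nbL)^{-1/2}\}$. □

*Proof of Theorem 2.* Put $v_i=(x-X_i)/b$. By Lemma 2,

$$(nb)^{-1}\sum_i\mathbf p(v_i)\mathbf p(v_i)^TK(v_i)=\bar f_n(x)\mathbf S+O_p(L^{-\beta})$$

uniformly. The local polynomial weights reproduce polynomials of degree $d$, and their absolute sum is $O_p(1)$. The bias is therefore $O_p(b^{d+1})$. Using Lemma 2 again, uniformly on $\mathcal T^{\epsilon/2}$,

$$\tilde\mu(x)-\mu(x)=\frac{\sigma(x)}{nb\bar f_n(x)}\sum_iK_d(v_i)\varepsilon_i+o_p\{(nbL)^{-1/2}\}=O_p\{\sqrt{L/(nb)}\}.\tag{5.18}$$

By Theorem 5 and (5.4), it remains to prove that $\sup_{\mathcal T}|\hat\sigma-\sigma|=o_p(1/L)$.

By Minkowski's inequality and (5.18), we may replace the residuals in $\hat\sigma$ by $\sigma(X_i)\varepsilon_i$. With high probability all $\varepsilon_i^2$ are at most $n^{2/p}$. Truncation at this level changes their mean by $O(n^{2/p-1})$ and leaves variance at most $n^{2/p}$. Apply Lemma 2 with bandwidth $h$ to the denominator. Apply Lemma 1 to the centered numerator, with $N=Cnh\,n^{2/p}$, increment bound $Cn^{2/p}$, and $v=2\log n$. The resulting error is

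$$O_p\big\{h+(n^{2/p-1}h^{-1}\log n)^{1/2}\big\}=o_p(1/L).\qquad\square$$

*Proof of Theorem 3.* The variables $\{Y_i-\mu(X_i)\}^2$ satisfy (1.1) with mean function $\sigma^2$, scale function $\sqrt{\nu_\varepsilon}\,\sigma^2$, and errors $(\varepsilon_i^2-1)/\sqrt{\nu_\varepsilon}$. These errors have $p$ moments. So (5.18) and Theorem 5 apply to their local polynomial fit.

Put $\Delta=\mu-\tilde\mu$. To pass to the actual residuals, it suffices to show that, uniformly in $x\in\mathcal T$ and for $0\le l\le d$,

$$\sum_iv_i^lK(v_i)\{2\sigma(X_i)\varepsilon_i\Delta(X_i)+\Delta^2(X_i)\}=o_p(\sqrt{nb/L}).\tag{5.19}$$

By (5.18), the terms containing $\Delta^2$ contribute $O_p(L)$.

Partition $\mathcal T^{\epsilon/2}$ into intervals of length about $bL^{-3}$. Apply Lemma 2 to the increments of $K_d$ over these intervals, multiplied by $L^{3/2}$. Together with (5.18), this shows that $\Delta$ is uniformly within $o_p\{(nbL)^{-1/2}\}$ of a step function on the partition, of size $O_p\{\sqrt{L/(nb)}\}$.

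For each $x$, only $O(L^3)$ steps contribute to (5.19). By Lemma 2, each contributes $O_p(L)$, uniformly. The approximation error contributes $o_p(\sqrt{nb/L})$, since Lemma 2 also gives $\sum_i|\varepsilon_i|\mathbf 1_{|X_i-x|\le b}=O_p(nb)$ uniformly. This proves (5.19).

It follows that $\sup_{\mathcal T}|\tilde\sigma^2-\sigma^2|=o_p(1/L)$. For $X_i\in\mathcal T$, the standardized residuals thus differ from $\varepsilon_i$ by $o_p(1/L)(1+|\varepsilon_i|)$, uniformly in $i$. The martingale $\sum_i(\varepsilon_i^4-\mathbb E\varepsilon_0^4)\mathbf 1_{X_i\in\mathcal T}$ is $O_p(n^{1/q})$ with $q=\min(p/2,2)>1$. Hence $\hat\nu_\varepsilon-\nu_\varepsilon=o_p(1/L)$, which completes the proof. □

*Proof of Theorem 4.* (i) Choose a rapidly increasing sequence $n_k$ along which $\delta_k=\sqrt{nbL}\,n^{-1/p}\le4^{-k}$. Define a symmetric law with total mass $k/n_k$ at $\pm\delta_k^{1/2}n_k^{1/p}$, $k\ge1$, and the remaining mass at $\pm1$. Its $p$th moment is finite. Rescale it to have variance one.

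For $n=n_k$, with high probability there is a first index $i\le n$ at which the $k$th pair of values occurs. Choose $v$ with $K(v)\ne0$, and put $x=X_i+bv$. Then $\mathbb P(x\in\mathcal T)\to|\mathcal T|$, and on this event $\hat f(x)\to1$ in probability. By symmetry, with conditional probability at least $1/2$, the other terms of the kernel sum at $x$ do not reduce the modulus of the $i$th term. Thus $M_n/\sqrt L\ge c\delta_k^{-1/2}\to\infty$ with probability at least $|\mathcal T|/2-o(1)$. This contradicts (3.2).

(ii) The even continuous function $K^2/\varphi_K-K$ is not identically zero. So there is $\nu>0$ with

$$c_0=\int\{K^2(v)/\varphi_K-K(v)\}\cos(2\pi\nu v)\,dv\ne0.$$

Fix a large constant $R$. Choose $n_k$ such that $L_k=\log(1/b_{n_k})$ satisfies $L_{k+1}\ge L_k^3$ and $\sum_kR/L_k\le1/2$, with $L_1\ge2$. Put $\nu_k=\lceil\nu/b_{n_k}\rceil$.

Let $(\xi_{ki})_{i\in\mathbb Z}$, $k\ge1$, be independent stationary Markov chains on $\{-1,1\}$, where chain $k$ changes sign with probability $n_k^{-2}$ at each step. Include all the chains in every $\mathcal F_i$. Given the chains, draw the $X_i$ independently from the densities

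$$f_i(x)=1+\sum_k\frac R{L_k}\,\xi_{ki}\cos(2\pi\nu_kx),\qquad 0\le x\le1.$$

The sequence $(f_i)$ is stationary and ergodic, with $f_X=1$ and $1/2\le f_i\le3/2$. Splitting the series at $L_k=\frac12\log(e+1/|x-y|)$ shows that $|f_i|_1$ is bounded. So $(D_1)$ holds.

Take $n=n_k$. With high probability $\xi_{ki}$ has a constant value $\xi$ for $1\le i\le n$. The terms of $\bar f_n$ with index greater than $k$ are $O(L^{-3})$. The constant term and those with index less than $k$ sum to a function $g$ with values in $[1/2,3/2]$, which varies by $o(1/L)$ over distances $b$.

Given the design, $\{nb\hat f(x)/\varphi_K\}^{1/2}\hat\mu(x)$ is a centered Gaussian process. By Lemma 2, its variance is, uniformly,

$$\frac{\sum_iK_b^2(x-X_i)}{\varphi_K\sum_iK_b(x-X_i)}=1+\frac{R\,\xi c_0\cos(2\pi\nu_kx)}{g(x)L}+o_p(1/L).$$

Hence, with high probability, $\mathcal T$ contains at least $c/b$ intervals of length $cb$, more than $2b$ apart, on which the variance is at least $1+cR/L$. Here and below, $c$ does not depend on $R$. The restrictions of the process to these intervals are conditionally independent.

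Place a grid of mesh $b/L$ in each interval. By Lemma 2 and the bounds $1/2\le\bar f_n\le3/2$, with high probability the correlation $\hat r$ between any two grid points at distance $bt$ in the same interval satisfies

$$1-\hat r^2\ge\tfrac13\{1-r(t)^2\}-o(L^{-2})\ge ct^2.$$

Therefore $\hat r\le\cos(ct)$. Slepian's inequality compares the standardized process on the grid with $N_1\cos(ct)+N_2\sin(ct)$, where $N_1,N_2$ are independent standard normals. The latter has a uniform phase, and its amplitude exceeds $y$ with probability $e^{-y^2/2}$. With $u=B_n(0;K)$, each interval thus contains an exceedance of $u$ with conditional probability at least

$$c\exp\Big\{-\frac{u^2}{2(1+cR/L)\cos^2(c/L)}\Big\}\ge c\,b\,e^{cR}.$$

It follows that $\limsup_k\mathbb P(M_{n_k}\le u)\le\exp(-ce^{cR})$. For large $R$ this is less than $e^{-2}$, so (3.2) fails. □
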